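\documentclass[11pt]{article}
\usepackage{amsmath, amssymb, amsthm}
\usepackage[hidelinks]{hyperref}
\usepackage[margin=0.95in]{geometry}

\newtheorem{thm}{Theorem}
\newtheorem{thma}{Theorem}
\renewcommand{\thethma}{\Alph{thma}}
\newtheorem{lem}{Lemma}[section]
\newtheorem{obs}[lem]{Observation}
\newtheorem{prop}[lem]{Proposition}

\newcommand{\cS}{\mathcal{S}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Pro}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\ep}{\varepsilon}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\Hh}{\widehat H}
\newcommand{\Hb}{\overline H}

\title{A Short Proof of Convergence for the\\ Quantile Admission Process with Veto Power}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the \emph{quantile admission process with veto power}, a club is repeatedly offered two candidates with independent $\mu$-distributed opinions, and takes the lower one if an $r$-fraction of its members prefer him. Feldheim and Feldheim proved that for every $\mu$ on $\R_+$ the empirical distribution of opinions converges almost surely, and they described the possible limits.

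We give a short, self-contained proof of their theorem, valid for every $\mu$ on $\R$. After a change of variable, the distribution function of each new member is convex. This ties the empirical quantile to a one-dimensional recursion in which zero drift needs no special treatment. The comparison between the tails of the mean and of the minimum, which the original proof takes from a separate paper, is reproved in a few lines.
\end{abstract}

\section{Introduction}

Fix a probability distribution $\mu$ on $\R$ and a number $r\in(0,1)$, and let $X_1,Y_1,X_2,Y_2,\dots$ be independent with law $\mu$. Define a growing multiset, the \emph{club}, by $\cS_0=\emptyset$ and
\begin{equation}\label{eq: rule}
\cS_t=
\begin{cases}
\cS_{t-1}\cup\{\min(X_t,Y_t)\}, & \big|\{s\in\cS_{t-1}: s\le \frac{X_t+Y_t}{2}\}\big|\ge r|\cS_{t-1}|,\\
\cS_{t-1}, &\text{otherwise.}
\end{cases}
\end{equation}
Thus the members who lie weakly to the left of the candidates' midpoint vote for the lower candidate, and the higher candidate is always vetoed. Let $\nu_t^*=\frac1{|\cS_t|}\sum_{s\in\cS_t}\delta_s$.

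This is the \emph{quantile admission process with veto power} of Alon, Feldman, Mansour, Oren and Tennenholtz \cite{social}, who analysed it for uniform $\mu$ and $r\ne\frac12$. Feldheim and Feldheim \cite{FF} proved that $\nu_t^*$ converges for all $r$ and all $\mu$ on $\R_+$. Our purpose is to give a simpler proof of that theorem.

\subsection{Results}

Let $X,Y$ be independent with law $\mu$, and let $\mu_{\max}\le\infty$ be the supremum of the support of $\mu$. Write
\[
G(x)=\Pro(\min(X,Y)>x),\qquad F(x)=\Pro(X+Y\ge 2x),\qquad \rho(x)=\frac{G(x)}{F(x)}-(1-r),
\]
the last for $x<\mu_{\max}$. One-sided limits are denoted by $\rho(x-)$, $\rho(x+)$, and so on.

\begin{thm}\label{thm: main}
For every $\mu$ and $r$, almost surely $\nu_t^*$ converges weakly to a (possibly random) probability distribution $\nu_\infty$, and one of the following holds.
\begin{enumerate}
\item[(i)] $\nu_\infty((s,\infty))=\Pro(X>s,\,Y>s\mid X+Y\ge 2m)$, where $m<\mu_{\max}$ and $\rho(m)\le0\le\rho(m-)$.
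\item[(ii)] $\nu_\infty((s,\infty))=\Pro(X>s,\,Y>s\mid X+Y> 2m)$, where $m<\mu_{\max}$ and $\rho(m)\le0=\rho(m+)$.
\item[(iii)] $\nu_\infty=\delta_{\mu_{\max}}$, where $\mu_{\max}<\infty$ and $\liminf_{x\uparrow\mu_{\max}}\rho(x)\ge0$.
\end{enumerate}
\end{thm}

For $\mu$ on $\R_+$ this is the main theorem of \cite{FF} (Theorem 1 there). One of its ingredients is the i.i.d.\ case of \cite[Theorem 1]{mean}. We prove this as well, again without assuming that $X\ge0$.

\begin{thma}\label{thm: tail}
If $\mu_{\max}=\infty$, then $\liminf_{x\to\infty}G(x)/F(x)=0$.
\end{thma}

Beyond basic measure theory, the only result we quote is Azuma's inequality.

\subsection{Examples}

Our wording differs from that of \cite{FF} in two places. The following examples, which are not used later, show that both changes are forced.

\medskip
\textbf{Two atoms.} The introduction of \cite{FF} describes the vote by the condition $|s-\min(X_t,Y_t)|\le|s-\max(X_t,Y_t)|$. This agrees with \eqref{eq: rule} when $X_t\ne Y_t$, but read literally it admits a candidate whenever $X_t=Y_t$. The process analysed in \cite{FF} (see Section 2.1 there) is \eqref{eq: rule}, and under the literal reading the list of limits would be false. Indeed, take $\mu=\frac12(\delta_0+\delta_1)$ and $r>\frac34$. Each new member would be a $0$ with conditional probability at most $\frac34$. Eventually only identical pairs would succeed, so the limit would be $\mu$. The measures in (i)--(iii), however, give the point $1$ mass $\frac14$, $\frac13$ or $1$.

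\medskip
\textbf{Accumulating atoms.} In \cite{FF}, item (iii) is written with $\lim$ in place of $\liminf$, but this limit need not exist. For the measure $\sum_{\ell\ge0}(1-p)p^\ell\delta_{1-2^{-\ell}}$ of \cite[Section 5.1]{FF}, each atom $a$ has $\rho(a-)=r$ and $\rho(a)=p^2-1+r$, and $\rho$ is non-decreasing between atoms. If $r>1-p^2$, then $\rho>0$ everywhere, so (iii) occurs almost surely although $\rho$ oscillates near $\mu_{\max}=1$.

\subsection{Background and motivation}

\textbf{Earlier proofs.} Alon et al.\ \cite{social} observed that the law of each new member depends only on the current $r$-quantile of the club. Their general convergence theorem for such rules assumes, among other things, a continuous and strictly monotone drift. A related process driven by the median is treated in \cite{KGA}, under a monotonicity assumption on the responses.

The only earlier proof of Theorem~\ref{thm: main} known to us is that of \cite{FF}. It couples the quantile with two random walks in a changing environment. Regions of positive and negative drift are handled through excursions of these walks, and regions of zero drift by a multiscale trapping argument. Escape to infinity is excluded using Theorem~\ref{thm: tail}, whose proof in \cite{mean} splits into three cases according to the distance between the log-tail function and its convex minorant.

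\medskip
\textbf{Borrowed ideas.} From \cite{FF} we keep the reduction to the quantile, the notion of a barrier, and the use of Theorem~\ref{thm: tail} to find points of negative drift. Quantile transforms, and the comparison of an empirical measure with an average of conditional laws, are standard devices. Recursion \eqref{eq: recursion} is of Robbins--Monro type \cite{RM}. We treat it by the usual argument that an interval cannot be crossed infinitely often against the drift; see Hill, Lane and Sudderth \cite{HLS} and Pemantle's survey \cite{Pem}. The supermartingale in Section~\ref{sec: drift} is the one behind the Cram\'er--Lundberg bound, which is also used in \cite{FF}. Our proof of Theorem~\ref{thm: tail} is a maximum principle argument for the quantiles at geometrically decaying tail levels. Such quantiles already appear in the log-concave case of \cite{mean}.

\subsection{Outline and highlights}

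We first replace opinions by labels in $(0,1)$, chosen so that the label of the lower candidate is uniform. This removes atoms and gaps from $\mu$. The main observation is that, in this coordinate, the conditional distribution function of each new member is convex.

The average of these functions over the first $k$ members is convex too, so it crosses the level $r$ with slope at least $r$, at a point $q_k$. Hence the empirical quantile is within $O(k^{-1/3})$ of $q_k$. Away from the endpoint $1$, it follows that $q_k$ moves in the direction of the drift up to errors of order $k^{-4/3}$. These errors are summable, so $q_k$ converges whether or not the drift vanishes.

Two things could still go wrong: the quantile could hover on both sides of a discontinuity, or the opinions could escape to infinity. A single supermartingale, together with Theorem~\ref{thm: tail}, excludes both.

Section~\ref{sec: reduce} reduces Theorem~\ref{thm: main} to Theorem~\ref{thm: tail} and three lemmata. These are proved in Sections~\ref{sec: prelim} and~\ref{sec: lems}, respectively.

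\section{From convergence of opinions to convergence of labels}\label{sec: reduce}

\subsection{Notation}

For $0<s<1$ let $Q(s)=\min\{x: 1-G(x)\ge s\}$, and put $Q(0)=-\infty$. The function $Q$ is non-decreasing and left-continuous, $Q(1-)=\mu_{\max}$, and
\begin{equation}\label{eq: Q}
Q(s)\le x\iff s\le 1-G(x).
\end{equation}
Let $\xi,\eta\in(0,1)$ be i.i.d.\ with $\Pro(\xi>s)=\sqrt{1-s}$. By \eqref{eq: Q} we have $\Pro(Q(\xi)>x)=\sqrt{G(x)}=\mu((x,\infty))$, so we may take $X=Q(\xi)$ and $Y=Q(\eta)$. Then
\[
U:=\min(\xi,\eta)\ \text{ is uniform on $(0,1)$},\qquad \min(X,Y)=Q(U).
\]
For $0\le v<1$ and $0\le s\le 1$ define
\[
D_v=\{X+Y\ge 2Q(v)\},\quad f(v)=\Pro(D_v),\quad H_v(s)=\Pro(U\le s\mid D_v),\quad d(v)=\frac{1-v}{f(v)}-(1-r).
\]
The events $D_v$ decrease in $v$, and $\bigcap_{v'<v}D_{v'}=D_v$ for $v>0$. Thus $f$ is non-increasing, and both $f$ and the \emph{drift} $d$ are left-continuous. We also write $D_{v+}=\bigcup_{v'>v}D_{v'}$ and $H_{v+}(s)=\Pro(U\le s\mid D_{v+})$. Since the mean of two numbers is at least their minimum,
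\begin{equation}\label{eq: incl}
\{U>v\}\subseteq D_{v+}\subseteq D_v,\qquad\text{so that}\qquad f(v)\ge f(v+)\ge1-v>0.
\end{equation}

\begin{obs}\label{obs: H}
Let $0\le v<1$.
\begin{enumerate}
\item[(a)] $H_v$ is convex and $\frac1{1-v}$-Lipschitz on $[0,1]$.
\item[(b)] $r-H_v(v)=d(v)$ and $r-H_{v+}(v)=d(v+)$. Moreover, $r-H_v(s)\le d(s)$ for $v\le s<1$.
\end{enumerate}
\end{obs}

\begin{proof}
(a) The density of $H_v$ is $\Pro(D_v\mid U=s)/f(v)$, which is at most $\frac1{1-v}$. Given $U=s$, the variable $\max(\xi,\eta)$ has the law of $\xi$ conditioned on $\xi>s$, which increases stochastically with $s$. As $X+Y=Q(U)+Q(\max(\xi,\eta))$, the density is non-decreasing in $s$.

(b) By \eqref{eq: incl}, for $s\ge v$ we have $1-H_v(s)=\frac{1-s}{f(v)}\le\frac{1-s}{f(s)}$, and $1-H_{v+}(v)=\frac{1-v}{f(v+)}$.
\end{proof}

Generate each pair $(X_t,Y_t)$ from its own copy of $(\xi,\eta)$, and give each admitted member the corresponding value of $U$ as a \emph{label}. Let $u_0,u_1,\dots$ be the labels in order of admission, so that the opinions are $Q(u_0),Q(u_1),\dots$. Let $\cF_k=\sigma(u_0,\dots,u_{k-1})$, put $w_0=0$, and for $k\ge1$ put
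\[
\Hh_k(s)=\frac1k\,|\{j<k: u_j\le s\}|,\qquad w_k=\min\{s:\Hh_k(s)\ge r\}\in(0,1).
\]
When the club has $k$ members, rule \eqref{eq: rule} admits a candidate exactly when $X_t+Y_t\ge 2Q(w_k)$. Since $f(w_k)>0$, the club almost surely grows forever, and
\begin{equation}\label{eq: law}
\Pro(u_k\le s\mid\cF_k)=H_{w_k}(s).
\end{equation}

\subsection{Reduction of Theorem \ref{thm: main}}

We deduce Theorem~\ref{thm: main} from the following statement about labels, which is proved in Section~\ref{sec: prop}. Here $w$ may depend on the trajectory, and is held fixed when probabilities involving $D$ are computed.

\begin{prop}\label{prop: main}
Almost surely $w_k$ converges to some $w\in(0,1]$, and one of the following holds.
\begin{enumerate}
\item[(a)] $w=1$ and $\liminf_{s\uparrow1}d(s)\ge0$.
\item[(b)] $w<1$, and for some $D\in\{D_w,D_{w+}\}$ we have $1-w=(1-r)\Pro(D)$ and $\Hh_k(s)\to\Pro(U\le s\mid D)$ for all $s\in[0,1]$.
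\end{enumerate}
\end{prop}

\begin{proof}[Proof of Theorem~\ref{thm: main}]
\textbf{Case (a).} We first show that $\liminf_{x\uparrow\mu_{\max}}\rho(x)\ge0$. If $\mu_{\max}$ is an atom, then $G(x)$ and $F(x)$ both tend to $\mu(\{\mu_{\max}\})^2$, so $\rho(x)\to r$. Otherwise $s=1-G(x)$ tends to $1$ from below. By \eqref{eq: Q} we have $Q(s)\le x$, hence $f(s)\ge F(x)$ and $\rho(x)\ge d(s)$, and the claim follows.

Theorem~\ref{thm: tail} now forces $\mu_{\max}<\infty$. By the admission rule, $2Q(w_k)-\mu_{\max}\le Q(u_k)\le\mu_{\max}$. Since $Q(w_k)\to\mu_{\max}$, the opinions $Q(u_k)$ tend to $\mu_{\max}$, and (iii) holds.

\smallskip
\textbf{Case (b).} By \eqref{eq: Q}, for every $x$ the fraction of opinions exceeding $x$ among the first $k$ members is
\[
1-\Hh_k(1-G(x))\ \longrightarrow\ \Pro(U>1-G(x)\mid D)=\Pro(X>x,\,Y>x\mid D).
\]
Thus $\nu^*_t$ converges weakly to the law of $\min(X,Y)$ given $D$. Put $m=Q(w)$ if $D=D_w$, and $m=Q(w+)$ otherwise. For either choice, $\{Q(U)>m\}\subseteq\{U>w\}\subseteq\{Q(U)\ge m\}$, and so
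\begin{equation}\label{eq: sandwich}
G(m)\le 1-w=(1-r)\Pro(D)\le G(m-).
\end{equation}

Suppose that $D=\{X+Y\ge2m\}$. Then $\Pro(D)=F(m)=F(m-)$, so \eqref{eq: sandwich} gives $\rho(m-)\ge0$. If $m<\mu_{\max}$, it also gives $\rho(m)\le0$, and (i) holds. If $m=\mu_{\max}$, then $D=\{X=Y=\mu_{\max}\}$, and (iii) holds.

The only other possibility is that $D=D_{w+}$ and $Q(v)>m=Q(w+)$ for all $v>w$. Then $m<\mu_{\max}$, $D=\{X+Y>2m\}$ and $\{Q(U)>m\}=\{U>w\}$. Therefore $G(m+)=G(m)=1-w=(1-r)F(m+)$, that is, $\rho(m+)=0$. As $F(m)\ge F(m+)$, also $\rho(m)\le0$, and (ii) holds.
\end{proof}

\subsection{Properties of the averaged quantile}

For $k\ge1$ let
\[
\Hb_k=\frac1k\sum_{j<k}H_{w_j}.
\]
This function is continuous and convex, with $\Hb_k(0)=0$ and $\Hb_k(1)=1$. Hence there is a unique $q_k$ with $\Hb_k(q_k)=r$, and $q_k\in[r,1)$. We call $q_k$ the \emph{averaged quantile}. By convexity, every chord of $\Hb_k$ with an endpoint at $q_k$ is at least as steep as the chord over $[0,q_k]$, whose slope is $r/q_k\ge r$. In other words, for every $s\in[0,1]$,
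\begin{equation}\label{eq: chord}
q_k-s=\theta\,\big(r-\Hb_k(s)\big)\qquad\text{for some }\theta=\theta(k,s)\in(0,1/r].
\end{equation}

Following \cite{FF}, we call $s$ a \emph{barrier} if either $w_k\le s$ for all large $k$, or $w_k>s$ for all large $k$.

\begin{lem}[Averaging]\label{lem: average}
Almost surely, for all large $k$,
\[
\max_{0\le i\le k}\big|\Hh_k(\tfrac ik)-\Hb_k(\tfrac ik)\big|\le k^{-1/3}\qquad\text{and}\qquad|w_k-q_k|\le\tfrac2r\,k^{-1/3}.
\]
\end{lem}

\begin{lem}[Convergence]\label{lem: converge}
Almost surely $w_k$ and $q_k$ converge to a common limit $w\in[r,1]$.
\end{lem}

\begin{lem}[Negative drift]\label{lem: drift}
\leavevmode
\begin{enumerate}
\item[(a)] If $s\in(0,1)$ and $d(s)<0$, then $s$ is almost surely a barrier.
\item[(b)] If $\liminf_{s\uparrow1}d(s)<0$, then $\Pro(w_k\to1)=0$.
\end{enumerate}
\end{lem}

\subsection{Proof of Proposition \ref{prop: main}}\label{sec: prop}

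The monotone function $f$ has countably many discontinuities. By Lemma~\ref{lem: drift}(a), almost surely all those at which $d<0$ are barriers. Fix a trajectory for which this holds, along with the conclusions of Lemmata~\ref{lem: average} and~\ref{lem: converge}. The case $w=1$ is settled by Lemma~\ref{lem: drift}(b), so assume that $w<1$.

We have $D_v\downarrow D_w$ as $v\uparrow w$ and $D_v\uparrow D_{w+}$ as $v\downarrow w$, and both limiting events have positive probability. Hence $H_v$ tends uniformly to the continuous functions $H_w$ and $H_{w+}$, respectively. Writing $\alpha_k=\frac1k|\{j<k:w_j>w\}|$ and averaging, we get
\begin{equation}\label{eq: mixture}
\Hb_k-(1-\alpha_k)H_w-\alpha_kH_{w+}\to0\quad\text{uniformly.}
\end{equation}

We claim that $\Hb_k$ converges uniformly to $H_w$ or to $H_{w+}$. If $f(w)=f(w+)$, these two functions coincide and the claim is immediate. Otherwise $d(w)<d(w+)$. Evaluating \eqref{eq: mixture} at $q_k\to w$ and using Observation~\ref{obs: H}(b) gives
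\[
(1-\alpha_k)\,d(w)+\alpha_k\,d(w+)\to0,
\]
so $\alpha_k$ has a limit $\alpha$. If $0<\alpha<1$, then $d(w)<0$, so $w$ is a barrier, which forces $\alpha\in\{0,1\}$. This contradiction shows that $\alpha\in\{0,1\}$, and the claim follows.

Thus $\Hb_k\to H:=\Pro(U\le\cdot\mid D)$ uniformly, for some $D\in\{D_w,D_{w+}\}$. Then $H(w)=\lim\Hb_k(q_k)=r$, which by \eqref{eq: incl} reads $1-w=(1-r)\Pro(D)$. Finally, since $\Hh_k$ is monotone and $H$ is continuous, the first bound of Lemma~\ref{lem: average} gives $\Hh_k\to H$ everywhere. \qed

\section{Preliminaries}\label{sec: prelim}

\subsection{On martingales}

We use Azuma's inequality \cite{Azuma} in the following form. If $(L_k)$ is a martingale with $L_0=0$ and $|L_{k+1}-L_k|\le1$, then $\Pro(|L_k|\ge t)\le2e^{-t^2/(2k)}$ for all $k\ge1$ and $t>0$.

\subsection{Proof of Theorem \ref{thm: tail}: mean and minimum}

For $n\ge1$ let $a_n=Q(1-4^{-n})$. Then $a_n\to\infty$, and $G(a_n)\le4^{-n}$ by \eqref{eq: Q}. Fix an integer $K\ge1$, and choose $\gamma\in(0,1)$ so close to $1$ that
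\[
\gamma^{j}+\gamma^{1-j}\le2\qquad\text{for }j=1,\dots,K.
\]
This is possible because at $\gamma=1$ the left side equals $2$ and has derivative $1$.

For $A>0$, let $n\ge1$ minimise $a_n+A\gamma^n$; a minimiser exists since $a_n\to\infty$. Comparison with $n+1$ gives $A(1-\gamma)\le\gamma^{-n}(a_{n+1}-a_n)$, so $n\to\infty$ as $A\to\infty$. Take $A$ so large that $n\ge K$. By minimality, for $j=1,\dots,K$,
\[
a_{n+j}+a_{n+1-j}\ \ge\ 2a_n+A\gamma^n\big(2-\gamma^j-\gamma^{1-j}\big)\ \ge\ 2a_n.
\]
Let $I_i=(1-4^{-i},1-4^{-i-1}]$. Then $\Pro(\xi\in I_i)=2^{-i-1}$, and $Q\ge a_i$ on $I_i$. So the $K$ disjoint events $\{\xi\in I_{n+j},\ \eta\in I_{n+1-j}\}$ each have probability $4^{-n}/8$, and each implies $X+Y\ge2a_n$. Hence $G(a_n)/F(a_n)\le8/K$ for arbitrarily large $n$. Since $K$ is arbitrary, the theorem follows. \qed

\section{Proofs of the three lemmata}\label{sec: lems}

\subsection{Proof of Lemma \ref{lem: average}: averaging}

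By \eqref{eq: law}, for fixed $s$ the sequence $k(\Hh_k(s)-\Hb_k(s))=\sum_{j<k}\big(\ind\{u_j\le s\}-H_{w_j}(s)\big)$ is a martingale with steps bounded by $1$. By Azuma's inequality, the first bound fails for a given $k$ with probability at most $2(k+1)\exp(-k^{1/3}/2)$. This is summable, so almost surely the first bound holds for all large $k$.

For such $k$, choose $i\in\{1,\dots,k\}$ with $\frac{i-1}k<w_k\le\frac ik$. Then $\Hh_k(\frac{i-1}k)<r\le\Hh_k(\frac ik)$, so
\[
r-\Hb_k(\tfrac{i-1}k)\ge-k^{-1/3}\qquad\text{and}\qquad r-\Hb_k(\tfrac ik)\le k^{-1/3}.
\]
By \eqref{eq: chord}, $\frac{i-1}k-\frac1rk^{-1/3}\le q_k\le\frac ik+\frac1rk^{-1/3}$. Therefore $|w_k-q_k|\le\frac1k+\frac1rk^{-1/3}\le\frac2rk^{-1/3}$. \qed

\subsection{Proof of Lemma \ref{lem: converge}: convergence}

Fix a trajectory satisfying the conclusion of Lemma~\ref{lem: average}. It suffices to show that $q_k$ converges. We have $(k+1)\Hb_{k+1}(q_k)=kr+H_{w_k}(q_k)$. Applying \eqref{eq: chord} to $\Hb_{k+1}$ at $s=q_k$, and then Observation~\ref{obs: H}, we obtain
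\begin{equation}\label{eq: recursion}
q_{k+1}-q_k=\frac{\theta_k}{k+1}\big(r-H_{w_k}(q_k)\big)=\frac{\theta_k}{k+1}\big(d(w_k)+e_k\big),
\qquad 0<\theta_k\le\frac1r,\quad |e_k|\le\frac{|w_k-q_k|}{1-w_k}.
\end{equation}
The first equality shows that $|q_{k+1}-q_k|\le\frac1{rk}$.

Suppose that $\liminf q_k<\limsup q_k$. Between these two numbers there is a non-empty open interval $J$, with $\sup J<1$, on which $d\ge0$ throughout or $d\le0$ throughout. Indeed, either $d$ vanishes identically between them, or by left-continuity it keeps its sign just to the left of a point where it is non-zero. Assume that $d\ge0$ on $J$; in the other case, exchange the roles of up and down below.

Fix $a<b$ in $J$. For large $k$, if $q_k\in[a,b]$ then $w_k\in J$. In that case \eqref{eq: recursion} and Lemma~\ref{lem: average} give $q_{k+1}-q_k\ge-Ck^{-4/3}$, with $C$ depending only on $r$ and $J$. On the other hand, $q_k>b$ infinitely often and $q_k<a$ infinitely often. So there are arbitrarily large $i<j$ with $q_i>b$, $q_j<a$, and $q_k\in[a,b]$ for all $i<k<j$. For these,
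\[
b-a<q_i-q_j\le\frac1{ri}+C\sum_{k>i}k^{-4/3}.
\]
The right side tends to $0$ as $i\to\infty$, a contradiction. \qed

\subsection{Proof of Lemma \ref{lem: drift}: negative drift}\label{sec: drift}

Let $s,\ep\in(0,1)$ satisfy $d(s)\le-\ep$, and set
\[
Z_k=\sum_{j<k}\big(r-\ind\{u_j\le s\}\big),\qquad M_k=\min\big(1,e^{\ep Z_k}\big).
\]
The steps of $Z_k$ are bounded by $1$, and $Z_k\le0$ if and only if $w_k\le s$. On this event, \eqref{eq: law} and Observation~\ref{obs: H}(b) give $\E(Z_{k+1}-Z_k\mid\cF_k)=r-H_{w_k}(s)\le-\ep$. Since $e^x\le1+x+\frac34x^2$ for $|x|\le1$, we get
\begin{equation}\label{eq: super}
\E(M_{k+1}\mid\cF_k)\le M_k-\tfrac{\ep^2}4M_k\ind\{Z_k\le0\}
\end{equation}
on $\{Z_k\le0\}$. On $\{Z_k>0\}$ the same inequality is trivial, as $M_k=1$ there.

\smallskip
\textbf{Part (a).} Taking expectations in \eqref{eq: super} and summing gives $\E\sum_kM_k\ind\{Z_k\le0\}\le4/\ep^2$. Each $k$ with $w_k\le s<w_{k+1}$ has $-1<Z_k\le0$, and so contributes at least $e^{-1}$ to the sum. Almost surely there are only finitely many such $k$, which means that $s$ is a barrier.

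\smallskip
\textbf{Part (b).} If $w_j\to1$, then $M_j=1$ for all large $j$. By Fatou's lemma and \eqref{eq: super}, for every $k$,
\[
\Pro(w_j\to1)\le\liminf_{j\to\infty}\E M_j\le\E M_k\le\E e^{\ep Z_k}.
\]
By assumption we can let $s\to1$ along a sequence on which $d(s)\le-\ep$, with $\ep$ fixed. All labels are less than $1$, so for fixed $k$ we then have $Z_k\to-(1-r)k$. Bounded convergence gives $\Pro(w_j\to1)\le e^{-\ep(1-r)k}$, and $k$ is arbitrary. \qed

\end{document}
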